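\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\MR}{\mathcal M_{\mathrm{Ric}}}
\newcommand{\co}{\colon}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\wT}{\widetilde T}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}

\title[Distance differences under a lower Ricci bound]
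{Sharp stability of distance difference representations under a lower Ricci curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a complete Riemannian $n$-manifold and $F\subset M$.
The distance difference representation $\D_F$ assigns to $x\in M$ the function
$d(x,p)-d(x,q)$ of $p,q\in F$.
For open $F$, S.~Ivanov proved that $\D_F$ is locally bi-Lipschitz, that its image
determines the metric, and that the determination is stable under bounds on
diameter, sectional curvature and injectivity radius.

We extend these results to arbitrary sets $F$ of positive volume and replace the
curvature and injectivity radius bounds by a lower bound on Ricci curvature.
The Lipschitz constant of $\D_F^{-1}$ is at most of order $\vol(F)^{-1}$ if $n\ge3$
and $\vol(F)^{-2}$ if $n=2$.
An error $\de$ in the data changes a closed manifold by at most $C\de^{2/3}$
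in the Gromov--Hausdorff distance. All three exponents are optimal.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about an inverse problem that goes back to M.~Lassas and T.~Saksala \cite{LS}.
All our manifolds are smooth, complete, connected, without boundary, and of dimension $n\ge2$.
Let $M$ be such a Riemannian manifold, $d$ its distance, and $F\subset M$ a set of observation points.
If a signal is emitted from $x\in M$ at an unknown moment, the observers can only
compare its arrival times. What they learn is the function
$$
 \D_F(x)(p,q)=d(x,p)-d(x,q),\qquad p,q\in F .
$$
One asks how well the unlabeled set of functions $\D_F(U)$ determines the geometry of a region $U\subset M$.

S.~Ivanov \cite{I1} obtained three results for sets $F$ with interior points.
The map $\D_F$ is a locally bi-Lipschitz embedding \cite[Theorem 1.1]{I1}.
Given the smooth structure of $F$, the set $\D_F(U)$ determines the metric of an open
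region $U$ \cite[Theorem 1.3]{I1}.
A closed manifold depends continuously on $\D_F(M)$ \cite[Proposition 6.4]{I1};
this is shown by compactness and comes with no rate.
Both the Lipschitz constant and the stability rely on two-sided sectional curvature bounds and on
the injectivity radius. With lower bounds on sectional curvature and volume only,
\cite[Proposition 5.1]{I1} gives H\"older continuity of $\D_F^{-1}$ with exponent~$1/2$.

Observations on the boundary of a manifold were treated afterwards in \cite{HS,I2},
and Lipschitz stability holds for simple manifolds observed from the entire boundary \cite{ILS}.
For observations in a small open set, the best published rate known to us is due to
Fefferman, Ivanov, Lassas, Lu and Narayanan \cite{FILLN}.
In the class of manifolds used in \cite{I1}, they start from the distances $d(x,p)$ themselves,
given with error $\de$, and compute the distances in $M$ with error $C\de^{1/8}$.
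For recent uses of such data in inverse problems for the heat and wave equations, see \cite{HL,ISTU}.

We show that the only curvature assumption needed is a lower Ricci bound, that
$F$ matters only through its volume, and we find the optimal exponents in the estimates.

\subsection*{Definitions and statement of the results}
Functions on $F\times F$ are compared in the sup-norm, and $d_H$ is the associated Hausdorff distance.
Thus $\|\D_F(x)-\D_F(y)\|$ is the oscillation of $d(x,\cdot)-d(y,\cdot)$ on $F$,
which never exceeds $2d(x,y)$.
The volume of a non-measurable set means its outer measure. Put
$$
 \kappa=1\ \text{ if } n\ge3,\qquad \kappa=2\ \text{ if } n=2 .
$$

\begin{theorem}\label{t:inverse}
Let $x\in M^n$ and suppose that $\Ric\ge-(n-1)K$ in the ball $B_{2R}(x)$, where $K\ge0$.
Then for every $F\subset M$ and every $y\in M$,
\be\label{e:inverse}
 \|\D_F(x)-\D_F(y)\|\ge c\left(\frac{\vol(F\cap B_R(x))}{R^n}\right)^{\kappa}\min\{d(x,y),R\},
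\ee
where $c>0$ depends only on $n$ and $KR^2$.
Consequently, if $\vol(F)>0$ then $\D_F$ is injective and $\D_F^{-1}\co\D_F(M)\to M$ is locally Lipschitz.
\end{theorem}

Let $\MR(n,D,K)$ be the class of closed $n$-manifolds with $\diam\le D$ and $\Ric\ge-(n-1)K$.

\begin{corollary}\label{c:bilip}
If $M\in\MR(n,D,K)$ and $F\subset M$, then
$$
 \|\D_F(x)-\D_F(y)\|\ge c(n,D,K)\vol(F)^\kappa\,d(x,y)\qquad\text{for all }x,y\in M .
$$
\end{corollary}

We turn to the comparison of two manifolds. We say that $M_1$ and $M_2$ \emph{share} a set $F$
if maps $F\to M_1$ and $F\to M_2$ are given. Nothing is assumed about these maps, not even
measurability, and we omit them from the notation.
The distance and the representation of $M_i$ are denoted by $d_i$ and $\D_F^i$.
In the next two theorems the size of $F$ is restricted in only one of the manifolds.

\begin{theorem}\label{t:unique}
Let $M_1^n$ and $M_2^n$ share a set $F$ which has positive volume in $M_2$.
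Let $U\subset M_1$ be an open set with $\D_F^1(U)\subset\D_F^2(M_2)$.
Then $\phi=(\D_F^2)^{-1}\circ\D_F^1|_U$ is a Riemannian isometry of $U$ onto an open subset of~$M_2$.
\end{theorem}

Our main result is the following stability estimate.

\begin{theorem}\label{t:stability}
For all $n\ge2$ and $D,K,\nu>0$ there is $C>0$ with the following property.
Let $M_1,M_2\in\MR(n,D,K)$ share a set $F$ and let $\de>0$.
Suppose that the $\de$-neighborhood of $F$ in $M_2$ has volume at least $\nu$ and that
$$
 d_H(\D_F^1(M_1),\D_F^2(M_2))\le\de .
$$
Then
$$
 d_{GH}(M_1,M_2)\le C\de^{2/3}.
$$
More precisely, if $\|\D_F^1(x)-\D_F^2(x')\|\le\de$ and $\|\D_F^1(y)-\D_F^2(y')\|\le\de$, then
\be\label{e:stability}
 |d_1(x,y)-d_2(x',y')|\le C\de^{2/3}d_1(x,y)^{1/3}+C\de .
\ee
\end{theorem}

For instance, $F$ may be a finite $\de$-net in a set of volume $\nu$.
A version for sources confined to a region is given in Proposition \ref{p:local}.
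Since the constant is uniform, the theorem also applies to singular spaces.

\begin{corollary}\label{c:limit}
Let $X_1,X_2$ be Gromov--Hausdorff limits of manifolds from $\MR(n,D,K)$ sharing a set $F$
with $\mathcal H^n(F)\ge\nu>0$ in $X_2$. Then
$$
 d_{GH}(X_1,X_2)\le C(n,D,K,\nu)\,d_H(\D_F^1(X_1),\D_F^2(X_2))^{2/3}.
$$
In particular, such spaces are isometric if their data coincide.
\end{corollary}

The exponent $\kappa$ cannot be lowered even in $\R^n$.
The exponent $2/3$ cannot be raised even under the assumptions of \cite{I1} and \cite{FILLN},
so these stronger assumptions do not improve the rate.
On the other hand, Theorem \ref{t:stability} fails if the volume of $F$ is replaced by its inradius.
Unlike \cite{FILLN}, we give no reconstruction algorithm, and our constant $C$ is not explicit.

\subsection*{Organization of the paper}
Section \ref{s:comparison} contains the comparison estimates.
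The principal one is Proposition \ref{p:levels}, a bound for the volume between two level sets of a
distance difference. It takes the place of the geodesic extension property of \cite{I1}.
In Sections \ref{s:hessian} and \ref{s:deficit} we prove an auxiliary bound on second derivatives of
distance functions, which is needed only for stability.
Theorem \ref{t:inverse} and Corollary \ref{c:bilip} are proved in Section \ref{s:inverse},
Theorem \ref{t:unique} in Section \ref{s:unique}, and
Theorem \ref{t:stability} and Corollary \ref{c:limit} in Section \ref{s:stability}.
The sharpness claims are verified in Section \ref{s:examples}.

\section{Comparison estimates}\label{s:comparison}

We write $|xy|=d(x,y)$ and $d_x=d(x,\cdot)$, and $[xy]$ stands for a minimizing geodesic.
Integrals over manifolds are taken with respect to volume unless another measure is indicated.
The letters $C$ and $c$ denote positive constants whose values vary.

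Recall (see \cite{Pe}) that if $\Ric\ge-(n-1)K$ along a minimizing geodesic issuing from $x$, then along it
the volume element of polar coordinates at distance $r$ is at most $r^{n-1}e^{(n-1)\sqrt Kr}$, and
\be\label{e:laplace}
 \Delta d_x\le(n-1)(1/d_x+\sqrt K).
\ee
Across the cut locus \eqref{e:laplace} holds in the sense of distributions.

\subsection{Level sets of a distance difference}

\begin{proposition}\label{p:levels}
Let $x\ne y$ be points of $M$ and let $\Ric\ge-(n-1)K$ in $B_2(x)$.
Put $\ell=|xy|/2$, $\ell_1=\min\{\ell,1\}$ and $t=(d_x-d_y)/2$.
Then for every interval $I\subset[-\ell,\ell]$,
$$
 \vol\{p\in B_1(x):t(p)\in I\}\le C(n,K)\,(|I|/\ell_1)^{1/\kappa}.
$$
\end{proposition}

\begin{proof}
Let $B=B_1(x)$, $u=d_x$, $v=d_y$, $s=(u+v)/2$, $m=\min\{u,v\}$ and $\bar m=\max\{u,v\}$.
By the triangle inequality $\bar m\ge s\ge\ell$ and $m\ge\ell-|t|$.
Since $|\nabla u|=|\nabla v|=1$, we have almost everywhere
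\be\label{e:orth}
 \ip{\nabla s}{\nabla t}=0,\qquad |\nabla s|^2+|\nabla t|^2=1 .
\ee
Let $\chi\ge0$ be a Lipschitz function with compact support in $(-\ell,\ell)$.

Along almost every minimizing geodesic from $x$, the derivative of $t$ is
$\ip{\nabla t}{\nabla u}=|\nabla t|^2$. So the integral of $\chi(t)|\nabla t|^2$ along such a geodesic is at most $\int\chi$.
The same is true for geodesics from $y$, and those which end in $B\cap\{v\le u\}$ lie in $B_2(x)$.
We integrate in polar coordinates centered at $x$ over $B\cap\{u\le v\}$ and centered at $y$ over the rest of $B$,
and obtain
\be\label{e:flux}
 \int_B\chi(t)\,|\nabla t|^2\,m^{1-n}\le C\int_{-\ell}^{\ell}\chi .
\ee

It remains to remove the factor $|\nabla t|^2$. For this we use the field $\nabla s$,
which is tangent to the level sets of $t$. Let $a=(n-1)(1+\sqrt K)$. In $B$ we have
\be\label{e:Deltas}
 \Delta s\le h:=\frac{n-1}2\Bigl(\frac1u+\frac1v\Bigr)+a .
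\ee
(Where $v>1$, apply \eqref{e:laplace} to the last unit segment of a geodesic from $y$; it lies in $B_2(x)$.)
The function $w=(uv)^{-(n-1)/2}e^{-au}$ satisfies $\ip{\nabla w}{\nabla s}=-hw|\nabla s|^2$.
Test \eqref{e:Deltas} against the Lipschitz function $\chi(t)(1-u)_+w$.
By \eqref{e:orth} the derivative of $\chi$ does not appear, and we get
$$
 \int_B\chi(t)\,w\,\bigl(1+(1-u)h\bigr)|\nabla s|^2\le\int_B\chi(t)\,w\,(1-u)h .
$$
Substituting $|\nabla s|^2=1-|\nabla t|^2$ gives
$$
 \int_B\chi(t)\,w\le\int_B\chi(t)\,w\,(1+h)|\nabla t|^2 .
$$
In $B$ we have $m<1$, $1+h\le C/m$ and $c(1+\ell)^{-(n-1)/2}\le w\le(m\bar m)^{-(n-1)/2}$. Hence
$$
 \int_B\chi(t)\le C\int_B\chi(t)\,Q\,|\nabla t|^2m^{1-n},\qquad
 Q=m^{(n-3)/2}\Bigl(\frac{1+\ell}{\bar m}\Bigr)^{(n-1)/2}.
$$
If $n\ge3$, then $Q\le C/\bar m\le C/\ell$ for $\ell\le1$, and $Q\le C$ for $\ell\ge1$.
If $n=2$, then $Q\le C(\ell_1(\ell-|t|))^{-1/2}$.
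Apply \eqref{e:flux} to the product of $\chi$ and these bounds.
We see that on $(-\ell,\ell)$ the image of $\vol|_B$ under $t$ has density at most $C/\ell_1$ if $n\ge3$,
and at most $C(\ell_1(\ell-|t|))^{-1/2}$ if $n=2$.
The sets $\{t=\pm\ell\}$ lie on the geodesic extending $[xy]$ and have zero volume.
Integration over $I$ completes the proof.
\end{proof}

\subsection{Noncollapsed manifolds}
From here to the end of Section \ref{s:deficit} we assume that $M\in\MR(n,D,K)$ and $\vol(M)\ge\nu$.
Constants depend on $n,D,K,\nu$. We put $k=(n-1)K$, and $r$ is a number in $(0,1]$.

Let $V(x,\rho)$ be the ratio of $\vol(B_\rho(x))$ to the volume of the Euclidean $\rho$-ball, with $V(x,0)=1$.
By the Bishop--Gromov inequality,
\be\label{e:BG}
 c\le V(x,r)\le C,\qquad V(x,\rho)\le V(x,\ell)+C\rho^2\quad\text{for }0\le\ell\le\rho .
\ee
For a function or tensor field $a$ of bounded variation, $|\nabla a|$ denotes the total variation measure of its
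covariant derivative; $|\Hess f|$ and $|\Delta f|$ are understood in the same way.
On a ball $B$ of radius $r$ one has the Poincar\'e inequality \cite{Bu}
\be\label{e:poincare}
 \inf_{a_0\in\R}\int_B|a-a_0|\le Cr\,|\nabla a|(B).
\ee

Let $P_t=e^{t\Delta}$ and let $H_t(x,y)$ be the heat kernel. The estimates of Li and Yau \cite{LY} give
\be\label{e:LY}
\begin{gathered}
 H_{r^2}(x,y)+r|\nabla_yH_{r^2}(x,y)|\le Cr^{-n}e^{-c|xy|^2/r^2},\\
 H_{r^2}(x,y)\ge cr^{-n}\quad\text{if }|xy|\le r .
\end{gathered}
\ee
Suppose that a measure $m\ge0$ satisfies $m(B)\le Ar^n$ for all balls $B$ of radius $r$.
Summation over annuli shows that for all $x$, all such $B$ and all $t\le r^2$,
\be\label{e:average}
 \int\bigl(H_{r^2}(x,\cdot)+r|\nabla H_{r^2}(x,\cdot)|\bigr)dm\le CA,\qquad \int_BP_tm\le CAr^n .
\ee
For Lipschitz functions $f$ we use the Bakry--Ledoux inequality and the variance bound (see \cite{BL,EKS}):
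\begin{align}
 |\nabla P_tf|^2+\tfrac{2t}n(\Delta P_tf)^2&\le e^{2kt}P_t|\nabla f|^2,\label{e:BL}\\
 P_t(f^2)-(P_tf)^2&\le2te^{2kt}P_t|\nabla f|^2.\label{e:variance}
\end{align}

\begin{lemma}\label{l:standard}
Let $B$ be a ball of radius $r$.

1. For every $p\in M$, $|\Delta d_p|(B)\le Cr^{n-1}$.

2. If $h$ is $1$-Lipschitz and $f=P_{r^2}h$, then $|\nabla\Delta f|\le Cr^{-2}$ and $|\Hess f|(B)\le Cr^{n-1}$.
\end{lemma}

\begin{proof}
Let $\psi\co M\to[0,1]$ be a $1/r$-Lipschitz function equal to $1$ on $B$ and to $0$ outside the doubled ball $2B$.

1. By \eqref{e:laplace}, $(C/d_p)\vol-\Delta d_p$ is a nonnegative measure.
Integrate $\psi$ against it and use the bound $\int_{2B}1/d_p\le Cr^{n-1}$, valid since $n\ge2$.

2. By \eqref{e:BL}, $|\nabla f|\le C$ and $|\Delta f|\le C/r$.
The first claim follows from \eqref{e:LY} because $\Delta f=P_{r^2/2}(\Delta P_{r^2/2}h)$.
Bochner's formula, integrated against $\psi^2$, yields
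$\int_B|\Hess f|^2\le C\int_{2B}((\Delta f)^2+r^{-2}|\nabla f|^2)\le Cr^{n-2}$.
This implies the second claim.
\end{proof}

\section{Second derivatives of distance functions}\label{s:hessian}

Lemma \ref{l:standard} bounds the trace of $\Hess d_p$. We need a bound for the whole Hessian, but only on average over $p$.

\begin{proposition}\label{p:hessian}
For every ball $B$ of radius $r\le1$,
$$
 \int_M|\Hess d_p|(B)\,dp\le Cr^{n-1}.
$$
\end{proposition}

We deduce it from the next lemma, whose proof is postponed to Section \ref{s:deficit}.
Any exponent greater than $1$ would do here. A qualitative statement of this kind, with $o(\ell)$
on the right, is due to Bru\`e, Mondino and Semola \cite{BMS}.

\begin{lemma}\label{l:deficit}
For every ball $B$ of radius $r\le1$ and every $\ell\in(0,r]$,
$$
 \int_B(1-V(x,\ell))_+\,dx\le Cr^n(\ell/r)^{3/2}.
$$
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:hessian}]
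For a unit vector $\xi\in S_xM$ let $\ga_\xi(t)=\exp_x(t\xi)$.
If $\ell$ is less than the cut time of $\xi$, let $\la(\xi,\ell)\ge0$ be the largest eigenvalue of
$\Hess d_{\ga_\xi(\ell)}$ at $x$; otherwise put $\la(\xi,\ell)=0$.
By the triangle inequality, $\la$ is non-increasing in $\ell$.
Denote by $SB$ the set of unit vectors over $B$, with the Liouville measure. We claim that
\be\label{e:tail}
 \operatorname{meas}\{\xi\in SB:\la(\xi,\ell)>4/\ell\}\le Cr^n(\ell/r)^{3/2}\qquad\text{for }\ell\le r/3 .
\ee

For $\eta\in S_yM$ and $t$ less than the cut time of $\eta$, let $S(t)$ be the restriction of $\Hess d_y$ to
$\dot\ga_\eta(t)^\perp$. Let $b(\eta)\ell$ be the length of the set of those $t\in[\ell/2,\ell]$ for which
$S(t)$ is defined and has an eigenvalue greater than $2/t$.
If $\la(\xi,\ell)>4/\ell$ and $t\in[\ell/2,\ell]$, then $\la(\xi,t)>2/t$, so $t$ belongs to this set for $\eta=-\dot\ga_\xi(t)$.
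The geodesic flow preserves the Liouville measure. Averaging over $t$, we find that
the left-hand side of \eqref{e:tail} is at most $2\int_{S(2B)}b$.

Fix $\eta$ and put $m(t)=(n-1)/t-\tr S(t)$. The trace of the Riccati equation reads
$$
 (t^2m)'=|tS-\mathrm{Id}|^2+t^2\Ric(\dot\ga_\eta,\dot\ga_\eta).
$$
Hence, up to the cut time, $m\ge-Ct$, and $m\ge b\ell/t^2-Ct$ for $t\ge\ell$.
The polar volume element is $t^{n-1}j(t)$, where $j(t)=\exp(-\int_0^tm)$ before the cut time and $j(t)=0$ after it.
Therefore $1-j\ge-C\ell^2$ on $[0,3\ell]$ and $1-j\ge b/4-C\ell^2$ on $[2\ell,3\ell]$.
Integration over $t$ and $\eta$ gives
$$
 \int_{S_yM}b\le C(1-V(y,3\ell))+C\ell^2 .
$$
Now \eqref{e:tail} follows from Lemma \ref{l:deficit}, applied to boundedly many $r$-balls covering~$2B$.

For any $\ell>0$ let $\ell_0=\min\{\ell,r/3\}$. By \eqref{e:tail} and monotonicity, for $a\ge4/\ell_0$
the set $\{\xi\in SB:\la(\xi,\ell)>a\}$ has measure at most $Cr^n(ar)^{-3/2}$.
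It follows that $\int_{SB}\la(\xi,\ell)\,d\xi\le Cr^n/\ell_0$.
Let $\la_p(x)$ be the largest eigenvalue of $\Hess d_p$ at a point $x$ where $d_p$ is smooth.
In polar coordinates centered at $x$ we obtain
$$
 \int_B\int_M\la_p(x)\,dp\,dx\le Cr^n\int_0^D\ell^{n-1}\Bigl(\frac1\ell+\frac1r\Bigr)d\ell\le Cr^{n-1}.
$$
The function $d_p$ is locally semiconcave away from $p$ and belongs to $W^{2,1}$ near $p$.
So $\Hess d_p$ is a measure with nonpositive singular part, and the tensor-valued measure
$\la_pg\vol-\Hess d_p$, where $g$ is the metric tensor, is nonnegative.
Its norm is bounded by its trace, whence $|\Hess d_p|\le C\la_p\vol+|\Delta d_p|$.
Lemma \ref{l:standard} finishes the proof.
\end{proof}

\section{Proof of Lemma \ref{l:deficit}}\label{s:deficit}

Let $\ep=1/(4n)$. Call a ball $B_\rho(x)$ \emph{regular} if there is a harmonic map $u\co B_{4\rho}(x)\to\R^n$ with
\be\label{e:regular}
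 \tfrac12\rho^{-\ep}|yz|^{1+\ep}\le|u(y)-u(z)|\le2|yz|\qquad\text{for all }y,z\in B_{4\rho}(x).
\ee
We quote two facts from the structure theory of manifolds with a lower Ricci bound.

(A) \emph{There is $\ep_0=\ep_0(n)>0$ such that, if $Ks^2\le\ep_0$ and $V(x,s)\ge1-\ep_0$, then $B_{s/32}(x)$ is regular.}
Indeed, a ball of almost maximal volume is close to a Euclidean ball and carries a harmonic splitting map \cite{CC1,CC2}.
Such a map is bi-H\"older by the canonical Reifenberg theorem \cite[Theorem 7.10]{CJN}.

(B) \emph{Let $B$ be a ball of radius $r$ and $0<\rho\le r$. The set of $x\in B$ such that $V(x,s)<1-\ep_0$ for all
$s\in[\rho,r]$ can be covered by $C(r/\rho)^{n-2}$ balls of radius $\rho$.}
This is the estimate \cite[Theorem 1.7]{CJN} for the quantitative singular stratum of dimension $n-2$.
It applies because a ball which is close enough to a cone splitting off $\R^{n-1}$ has almost Euclidean volume,
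by \cite[Theorem 6.2]{CC2} and volume convergence \cite{Co}.

\begin{lemma}\label{l:cover}
A ball $B$ of radius $r\le1$ can be covered by regular balls of radii $\rho_j\le r$ with $\sum\rho_j^{n-3/2}\le Cr^{n-3/2}$.
\end{lemma}

\begin{proof}
Passing to boundedly many smaller balls, we may assume that $Kr^2\le\ep_0$.
For $x\in B$ let $s(x)>0$ be the largest $s\le r$ with $V(x,s)\ge1-\ep_0$.
For each $\rho=2^{-i}r$, $i\ge0$, choose a maximal $\rho/64$-separated subset of $\{x\in B:\rho/2<s(x)\le\rho\}$.
By (B) it has at most $C(r/\rho)^{n-2}$ points.
The balls $B_{s(x)/32}(x)$ around the chosen points are regular by (A) and cover $B$.
The sum in question is at most $Cr^{n-2}\sum_i(2^{-i}r)^{1/2}$.
\end{proof}

Consider the Fisher information of the heat kernel and its deviation from the Euclidean value:
$$
 I_t(x)=\int_M\frac{|\nabla_xH_t(x,y)|^2}{H_t(x,y)}\,dy,\qquad \beta_t=(n-2tI_t)_+ .
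$$

\begin{lemma}\label{l:fisher}
For every ball $B$ of radius $r\le1$ and $t=\sigma^2\le r^2$, one has $\int_B\beta_t\le Cr^{n-3/2}\sigma^{3/2}$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:cover} it suffices to show that $\int_{B'}\beta_t\le C\rho^{n-3/2}\sigma^{3/2}$ for a regular ball
$B'=B_\rho(x_0)$, $\rho\le1$. Since $\beta_t\le n$, we may assume that $\sigma\le\rho$.
Let $u$ satisfy \eqref{e:regular} and $u(x_0)=0$.
By \cite[Theorem 6.33]{CC1} there is a cutoff function $\psi$ supported in $B_{4\rho}(x_0)$ and equal to $1$ on $B_{2\rho}(x_0)$,
with $|\nabla\psi|\le C/\rho$ and $|\Delta\psi|\le C/\rho^2$.
The map $w=\psi u\co M\to\R^n$ satisfies $|dw|\le C$ and $|\Delta w|\le C/\rho$. At each point of $M$ define
$$
 A=d(P_tw),\qquad G=\bigl(e^{2kt}P_t\ip{\nabla w_i}{\nabla w_j}\bigr)_{i,j=1}^n .
$$
By \eqref{e:BL} we have $AA^*\le G$ everywhere. Moreover
\be\label{e:energy}
\begin{aligned}
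 \int_M\tr(G-AA^*)&=e^{2kt}\|dw\|_{L^2}^2-\|dP_tw\|_{L^2}^2\\
 &\le Ct\|dw\|_{L^2}^2+2t\|\Delta w\|_{L^2}^2\le C\sigma^2\rho^{n-2}.
\end{aligned}
\ee

Fix $x\in B'$. By \eqref{e:regular} and invariance of domain, $u(B_\sigma(x))$ contains a ball of radius
$\frac12\sigma(\sigma/\rho)^\ep$. So the mean of $|\det du|$ over $B_\sigma(x)$ is at least $c(\sigma/\rho)^{1/4}$.
For a unit vector $a\in\R^n$ we have $|\det du|\le2^{n-1}|\nabla\ip au|$.
The lower bound in \eqref{e:LY} now shows that $G(x)\ge c(\sigma/\rho)^{1/2}\,\mathrm{Id}$.

The last step is the Cram\'er--Rao inequality. Let $\mathbb E$ denote integration against $H_t(x,y)\,dy$, and put
$X=w(y)-P_tw(x)$, $Y=\nabla_x\log H_t(x,y)$.
Then $\mathbb E(XY^*)=A$, and $\mathbb E(XX^*)\le2tG$ by \eqref{e:variance}. Hence
$$
 0\le\mathbb E\,|2tY-A^*G^{-1}X|^2\le4t^2I_t(x)-2t\tr(G^{-1}AA^*).
$$
Thus $\beta_t\le\tr(G^{-1}(G-AA^*))\le C(\rho/\sigma)^{1/2}\tr(G-AA^*)$ in $B'$, and \eqref{e:energy} gives the result.
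\end{proof}

We pass from $\beta_t$ to volumes by means of the Nash entropy
$$
 N_t(x)=\frac n2\log(4\pi et)+\int_MH_t(x,y)\log H_t(x,y)\,dy .
$$
Differentiation under the integral sign gives
$$
 (\partial_t-\Delta)N_t=\frac n{2t}-I_t\le\frac{\beta_t}{2t}.
$$
This identity was used by Bamler \cite{Ba} for Ricci flows; for static metrics compare \cite{Ge,Ko}.
By the short-time expansion of the heat kernel, $N_t\to0$ uniformly on $M$ as $t\to0$.
Therefore $N_t\le\int_0^tP_{t-s}\beta_s\,\frac{ds}{2s}$.
For $t=\ell^2\le r^2$, Lemma \ref{l:fisher} and \eqref{e:average} imply that
\be\label{e:nash}
 \int_B(N_t)_+\le Cr^n(\ell/r)^{3/2}.
\ee

Fix $x$ and let $Z=(4\pi t)^{-n/2}\int_Me^{-d_x^2/4t}$.
The Laplacian comparison in the form $\Delta d_x^2\le2n+Cd_x^2$ yields $(P_td_x^2)(x)\le2nt+Ct^2$.
The relative entropy of $H_t(x,\cdot)$ with respect to the probability density proportional to $e^{-d_x^2/4t}$ is nonnegative, so
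$$
 N_t(x)\ge-\log Z-Ct\ge1-Z-Ct .
$$
By the layer cake formula, $Z=\int_0^\infty V(x,a\ell)\,d\omega(a)$, where $\omega$ is the probability measure
proportional to $a^{n+1}e^{-a^2/4}da$.
Using \eqref{e:BG} separately for $a\le1$ and $a\ge1$, we get $1-Z\ge\omega([1,\infty))(1-V(x,\ell))-C\ell^2$.
Hence $1-V(x,\ell)\le C(N_t(x))_++C\ell^2$, and Lemma \ref{l:deficit} follows from \eqref{e:nash}.

\section{Invertibility of $\D_F$}\label{s:inverse}

\begin{proof}[Proof of Theorem \ref{t:inverse} and Corollary \ref{c:bilip}]
Inequality \eqref{e:inverse} is scale invariant, so let $R=1$ and $x\ne y$.
The values of $(d_x-d_y)/2$ on $F$ lie in an interval of length $\frac12\|\D_F(x)-\D_F(y)\|$.
Proposition \ref{p:levels} for this interval is \eqref{e:inverse}.
Taking $R=2D$ in \eqref{e:inverse} gives Corollary \ref{c:bilip}.

Now let $\vol(F)>0$ and $x_0\in M$. Choose $R$ so that $\vol(F\cap B_{R/2}(x_0))>0$.
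The Ricci curvature is bounded below in $B_{3R}(x_0)$. Hence there is $c'>0$ such that
$$
 \|\D_F(x)-\D_F(y)\|\ge c'\min\{|xy|,R\}\qquad\text{for all }x\in B_{R/2}(x_0),\ y\in M .
$$
Thus $\D_F$ is injective, the preimage of the ball of radius $c'R/2$ around $\D_F(x_0)$ lies in $B_{R/2}(x_0)$,
and $\D_F^{-1}$ is $1/c'$-Lipschitz on that ball.
\end{proof}

\section{Determination of the metric}\label{s:unique}

Here we prove Theorem \ref{t:unique}. As in \cite{I1}, we differentiate $\phi$ almost everywhere and use the fact that
a sphere is determined by a subset of positive measure.
The argument is also the model for Section \ref{s:stability}.

We may assume that $U\ne\emptyset$. By Theorem \ref{t:inverse}, $\phi$ is well defined and locally Lipschitz.
For $p\in F$ let $u_p=d_1(p,\cdot)$ and $v_p=d_2(p,\cdot)$.
The locally Lipschitz function $\tau=v_p\circ\phi-u_p$ on $U$ does not depend on $p$.

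Let $x$ be a point where $\phi$ and $\tau$ are differentiable. Put $x'=\phi(x)$, $L=(d_x\phi)^*$ and $\eta=\nabla\tau(x)$.
Let $F'$ consist of the points of $F$ which, in $M_2$, differ from $x'$ and are not in its cut locus.
For $p\in F'$ the function $v_p$ is smooth at $x'$, hence $u_p$ is differentiable at $x$.
The gradients $\zeta_p=\nabla v_p(x')$ and $\xi_p=\nabla u_p(x)$ are unit vectors, and
$$
 \xi_p=L\zeta_p-\eta .
$$
Since $F'$ has positive volume in $M_2$, the vectors $\zeta_p$ form a set of positive outer measure in the unit sphere.
By analyticity, $|L\zeta-\eta|^2=1$ for all unit vectors $\zeta$. The even and odd parts of this identity are
$$
 |L\zeta|^2=1-|\eta|^2,\qquad \ip{L\zeta}\eta=0 .
$$
Thus either $L=0$, or $\eta=0$ and $L$ is an isometry. In particular $\phi$ is locally $1$-Lipschitz.

Suppose that $L=0$ almost everywhere. Then $\phi$ is locally constant, and so is $u_p-u_q$ on $U$ for all $p,q\in F$.
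By Proposition \ref{p:levels}, after rescaling, this forces $p=q$ in $M_1$.
Then $v_p(x')$ is independent of $p$, so $F$ lies in a distance sphere of $M_2$ and has zero volume, a contradiction.

Hence $L$ is an isometry at some point $x$. The polar coordinates of $p\in F'$ are $(v_p(x'),-\zeta_p)$ in $M_2$ and
$(v_p(x')-\tau(x),-L\zeta_p)$ in $M_1$. The former pairs form a set of positive outer measure, hence so do the latter.
They describe minimizing geodesics from $x$, and the tangent cut locus is a null set.
Therefore $F$ has positive volume in $M_1$ too.

By Theorem \ref{t:inverse}, $\D_F^1$ and hence $\phi$ are injective, and $\phi(U)$ is open by invariance of domain.
Exchanging the manifolds, we see that $\phi^{-1}$ is also locally $1$-Lipschitz.
So $\phi$ preserves distances locally, and it is a smooth isometry by the Myers--Steenrod theorem (see \cite{Pe}).
Theorem \ref{t:unique} is proved.

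\section{Stability}\label{s:stability}

Theorem \ref{t:stability} will follow from a local statement.

\begin{proposition}\label{p:local}
Let $M_1,M_2\in\MR(n,D,K)$ share a set $F$, let $\de>0$, and suppose that the $\de$-neighborhood $F_i$ of $F$ in $M_i$
has volume at least $\nu$ for $i=1,2$.
Let $U$ be the $\rho$-neighborhood of a minimizing geodesic $[xy]\subset M_1$.
If $\phi\co U\to M_2$ is any map with $\|\D_F^1(z)-\D_F^2(\phi(z))\|\le\de$ for all $z\in U$, then
$$
 |\phi(x)\phi(y)|\le|xy|+C\de^{2/3}|xy|^{1/3}+C\de,\qquad C=C(n,D,K,\nu,\rho).
$$
\end{proposition}

We may assume that $\de$ is small in terms of these parameters.
The plan is to transplant a distance function from $M_2$ to $M_1$ so that its mean square gradient on balls of radius $r$
grows by at most $C\de/r$, and then to integrate over a tube around $[xy]$.

The oscillation of a $2$-Lipschitz function on $F_i$ exceeds that on $F$ by at most $4\de$.
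Hence Corollary \ref{c:bilip} shows that
\be\label{e:coarse}
 c|zw|-C\de\le|z'w'|\le C|zw|+C\de
\ee
whenever $\|\D_F^1(z)-\D_F^2(z')\|\le\de$ and $\|\D_F^1(w)-\D_F^2(w')\|\le\de$.

Let $\mu$ be the normalized volume on $F_2$. Choose a Borel map $p\mapsto p^*$ from $F_2$ to a finite subset of $F$
with $d_2(p,p^*)<2\de$. For $p\in F_2$ put
$$
 u_p=d_1(p^*,\cdot),\qquad v_p=d_2(p,\cdot),\qquad \xi_p=\nabla u_p,\qquad \zeta_p=\nabla v_p .
$$
By Proposition \ref{p:hessian}, the measure $\mathfrak h=\int|\Hess v_p|\,d\mu(p)$ on $M_2$ satisfies
\be\label{e:h}
 \mathfrak h(B)\le Cr^{n-1}\qquad\text{for all balls $B$ of radius }r\le1 .
\ee

\subsection{Expansion in the visible directions}

\begin{lemma}\label{l:frame}
To every vector field $\zeta$ on $M_2$ one can assign functions $a_p(\zeta)$ and $b_p(\zeta)$ on $M_2$, $p\in F_2$,
pointwise linear and quadratic in $\zeta$ respectively, such that $|a_p(\zeta)|\le C|\zeta|$, $|b_p(\zeta)|\le C|\zeta|^2$, and
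\begin{gather}
 \int a_p(\zeta)\,d\mu=0,\qquad\int a_p(\zeta)\zeta_p\,d\mu=\zeta,\label{e:a}\\
 \int b_p(\zeta)\,d\mu=|\zeta|^2,\qquad\int b_p(\zeta)\zeta_p\,d\mu=0,\qquad
 \int b_p(\zeta)\,\zeta_p\otimes\zeta_p\,d\mu=\zeta\otimes\zeta .\label{e:b}
\end{gather}
If $|\zeta|\le2$ and $\zeta$ has bounded variation, then
\be\label{e:BV}
 |\nabla a_p(\zeta)|+|\nabla b_p(\zeta)|\le C\bigl(|\nabla\zeta|+|\Hess v_p|+\mathfrak h\bigr).
\ee
\end{lemma}

\begin{proof}
Consider the sections $\Theta_p=(\zeta_p,\zeta_p\otimes\zeta_p)$ of $TM_2\oplus\operatorname{Sym}^2TM_2$ and the
endomorphism $\mathcal G=\int\Theta_p\otimes\Theta_p\,d\mu$ of this bundle. We claim that $\mathcal G\ge c$.
At any point of $M_2$ the distribution of $\zeta_p$ on the unit sphere has density at most $C$,
by the bound on the polar volume element.
For $Z=(e,A)\ne0$, the polynomial $\ip e\zeta+\ip{A\zeta}\zeta$ vanishes only on a null subset of the sphere.
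So the integral of its square against any probability density bounded by $C$ is positive.
These densities form a weak-$*$ compact set and the sphere $|Z|=1$ is compact, which proves the claim.

Now $\int\ip{\mathcal G^{-1}Z}{\Theta_p}\Theta_p\,d\mu=Z$ for every $Z$. Define
$$
 a_p(\zeta)=\ip{\mathcal G^{-1}(\zeta,0)}{\Theta_p},\qquad b_p(\zeta)=\ip{\mathcal G^{-1}(0,\zeta\otimes\zeta)}{\Theta_p}.
$$
This gives \eqref{e:a} and \eqref{e:b}; the scalar identities are the traces of the tensor ones, since $|\zeta_p|=1$.
Finally $|\nabla\Theta_p|\le C|\Hess v_p|$ and $|\nabla\mathcal G|\le C\mathfrak h$, so \eqref{e:BV} follows from the
chain rule for bounded fields of bounded variation.
\end{proof}

\subsection{Transplantation of functions}
Choose a maximal $\de$-separated set $\{z_j\}$ in $U$ and a partition of unity $\{\psi_j\}$ on $U$ such that $\psi_j$
is $C/\de$-Lipschitz and vanishes outside $B_{2\de}(z_j)$. For a function $a$ on $M_2$ define a function on $U$ by
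$$
 Ta=\sum_j\frac{\psi_j}{\vol(B_j)}\int_{B_j}a,\qquad B_j=B_\de(\phi(z_j)).
$$
For $z\in U$ take the first index $j$ with $|zz_j|<\de$ and put $B^z=B_{\Lambda\de}(\phi(z_j))$.
By \eqref{e:coarse} we can fix $\Lambda\le C$ so that $B^z$ contains $\phi(z)$ and all $B_i$ with $|zz_i|\le2\de$.
Thus $Ta(z)$ is the integral of $a$ against a probability measure $\pi_z$ on $B^z$ of density at most $C\de^{-n}$.
Since $T$ preserves constants, \eqref{e:poincare} gives
\be\label{e:T}
\begin{aligned}
 \de|\nabla Ta(z)|+\de^{-n}\int_{B^z}|a-Ta(z)|&\le C\de^{-n}\inf_{a_0\in\R}\int_{B^z}|a-a_0|\\
 &\le C\de^{1-n}|\nabla a|(B^z).
\end{aligned}
\ee
Here and below $z$ is a point where all $\psi_j$ and $u_p$ are differentiable; these are finitely many functions.
By the assumption on $\phi$,
\be\label{e:osc}
 \text{the function $p\mapsto u_p(z)-Tv_p(z)$ has oscillation at most $C\de$.}
\ee

The map $\phi$ is arbitrary at scale $\de$, so $T$ may distort gradients by a bounded factor. We correct it by setting,
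for Lipschitz $f$,
$$
 \wT f=Tf+\int T(a_q(\nabla f))\,(u_q-Tv_q)\,d\mu(q).
$$
This is a linear operator. The functions $T(a_q(\nabla f))$ and their gradients have zero $\mu$-mean by \eqref{e:a}.
Hence \eqref{e:T} and \eqref{e:osc} imply that
\be\label{e:Tbounds}
 |\wT f-Tf|\le C\de\sup|\nabla f|,\qquad|\nabla\wT f|\le C\sup|\nabla f| .
\ee
For $z\in U$ and $z'\in M_2$ define a linear map $L=L_{z,z'}\co T_{z'}M_2\to T_zM_1$ of norm at most $C$ by
$$
 L\zeta=\int a_q(\zeta)\,\xi_q(z)\,d\mu(q).
$$
It is a substitute for $(d\phi)^*$, and the next lemma is the corresponding chain rule.

\begin{lemma}\label{l:chain}
Let $|\nabla f|\le2$, let $\nabla f$ have bounded variation, and put
$\E_f(z)=\de^{1-n}(|\Hess f|+\mathfrak h)(B^z)$. Then
$$
 \int\bigl|\nabla\wT f(z)-L_{z,z'}\nabla f(z')\bigr|\,d\pi_z(z')\le C\E_f(z).
$$
\end{lemma}

\begin{proof}
Write $a_q=a_q(\nabla f)$, and regard $\bar a_q=Ta_q(z)$ as constants. By \eqref{e:T} and \eqref{e:BV},
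\be\label{e:chain1}
 \int\Bigl(\de|\nabla Ta_q(z)|+\de^{-n}\int_{B^z}|a_q-\bar a_q|\Bigr)d\mu(q)\le C\E_f(z).
\ee
With $f_0=f-\int\bar a_qv_q\,d\mu$, we have at the point $z$
$$
 \nabla\wT f=\int\bar a_q\xi_q\,d\mu+\nabla Tf_0+\int(u_q-Tv_q)\,\nabla Ta_q\,d\mu .
$$
By \eqref{e:chain1}, the first term differs from $L\nabla f=\int a_q\xi_q\,d\mu$ by at most $C\E_f(z)$ in $L^1(\pi_z)$.
By \eqref{e:a} we have $\nabla f_0=\int(a_q-\bar a_q)\zeta_q\,d\mu$, so the second term is at most $C\E_f(z)$
by \eqref{e:T} and \eqref{e:chain1}.
The same bound holds for the third term by \eqref{e:osc} and \eqref{e:chain1}, because $\int\nabla Ta_q\,d\mu=0$.
\end{proof}

Fix a $C$-Lipschitz function $\chi\co M_1\to[0,1]$ with compact support in $U$, equal to $1$ in the $\rho/2$-neighborhood of $[xy]$.
Let $h=d_2(\phi(x),\cdot)$ and $h_r=P_{r^2}h$. We use the letter $P$ for the heat semigroups of both manifolds.

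\begin{lemma}\label{l:energy}
Let $\de\le r\le1$, $e^{kr^2}\le2$ and $f=h_r$. Then everywhere on $M_1$,
$$
 P_{r^2}\bigl(\chi|\nabla\wT f|^2\bigr)\le P_{r^2}\bigl(\chi\,T|\nabla f|^2\bigr)+C\de/r .
$$
\end{lemma}

\begin{proof}
Note that $|\nabla f|\le2$ by \eqref{e:BL}. First fix $z$ and $z'$, and put
$$
 \eta=\int(L\zeta_q-\xi_q)\,d\mu(q),\qquad E_p=L\zeta_p-\eta-\xi_p,\qquad b_p=b_p(\nabla f).
$$
Since $|\xi_p|=1$, we have $|L\zeta_p-\eta|^2-1=\ip{E_p}{\xi_p+L\zeta_p-\eta}$.
Multiply this by $b_p$ and integrate over $p$. By \eqref{e:b}, the left-hand side becomes
$|L\nabla f|^2+(|\eta|^2-1)|\nabla f|^2$. On the right-hand side,
$$
 b_p(L\zeta_p-\eta)=\int b_{pq}\xi_q\,d\mu(q),\qquad
 b_{pq}:=b_p\bigl(1+a_q(\zeta_p-\bar\zeta)\bigr),\quad\bar\zeta:=\int\zeta_q\,d\mu(q).
$$
Discarding the term with $|\eta|^2$, we obtain
\be\label{e:algebra}
 |L\nabla f|^2\le|\nabla f|^2+\int\Bigl\langle E_p,\ b_p\xi_p+\int b_{pq}\xi_q\,d\mu(q)\Bigr\rangle d\mu(p).
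\ee
The coefficients $b_p$ and $b_{pq}$ are bounded functions of $z'$ alone. By \eqref{e:BV} and \eqref{e:T},
\be\label{e:coeff}
 \de\iint\bigl(|\nabla Tb_p|+|\nabla Tb_{pq}|\bigr)\,d\mu(p)\,d\mu(q)\le C\E_f .
\ee

The point is that $E_p$ is close to the gradient of a small function. Namely, let
$$
 e_p=\wT v_p-u_p-\int(\wT v_q-u_q)\,d\mu(q).
$$
Then $|e_p|\le C\de$ by \eqref{e:osc} and \eqref{e:Tbounds}.
Since $\int\E_{v_p}\,d\mu\le2\E_f$, Lemma \ref{l:chain} for the functions $v_p$ gives
$\iint|\nabla e_p(z)-E_p|\,d\pi_z\,d\mu\le C\E_f(z)$.
Now integrate \eqref{e:algebra} against $\pi_z$, replacing $E_p$ by $\nabla e_p(z)$ and, by Lemma \ref{l:chain},
$L\nabla f$ by $\nabla\wT f(z)$. All factors are bounded, so almost everywhere in $U$
\be\label{e:pointwise}
 |\nabla\wT f|^2\le T|\nabla f|^2+C\E_f
 +\iint\ip{\nabla e_p}{(Tb_p)\nabla u_p+(Tb_{pq})\nabla u_q}\,d\mu(p)\,d\mu(q).
\ee

Fix $z_0\in M_1$ and integrate \eqref{e:pointwise} against $W=\chi H_{r^2}(z_0,\cdot)$.
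By \eqref{e:coarse}, as $z$ ranges over an $r$-ball $B\subset M_1$, the balls $B^z$ stay in a ball of radius $Cr$,
and a given point of $M_2$ lies in $B^z$ only for a set of $z$ of volume at most $C\de^n$.
Hence $\int_{B\cap U}\E_f\le C\de r^{n-1}$ by \eqref{e:h} and Lemma \ref{l:standard}. By \eqref{e:average},
\be\label{e:WE}
 \int W\E_f\le C\de/r .
\ee
In the last term of \eqref{e:pointwise} we integrate by parts. For a Lipschitz function $b$ with $|b|\le C$,
\begin{align*}
 \Bigl|\int Wb\,\ip{\nabla e_p}{\nabla u_q}\Bigr|
 &\le C\de\Bigl(\int W\,d|\Delta u_q|+\int|\nabla W|+\int W|\nabla b|\Bigr)\\
 &\le C\de/r+C\de\int W|\nabla b|
\end{align*}
by Lemma \ref{l:standard} and \eqref{e:average}.
We apply this to $b=Tb_{pq}$, and to $b=Tb_p$ with $q=p$. In view of \eqref{e:coeff} and \eqref{e:WE}, the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{p:local}}
We move a heat kernel of variable width along $[xy]$.
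That a change of width has only a quadratic cost is familiar from the space-time Wasserstein estimates
for the heat flow, see \cite{EKS}.

Let $\ga\co[0,\ell]\to M_1$ be the arc length parametrization of $[xy]$, and put
$$
 r=r(t)=\de^{1/3}\bigl(\de+\min\{t,\ell-t\}\bigr)^{2/3}.
$$
Then $r(0)=r(\ell)=\de\le r\le C\de^{1/3}$, and
\be\label{e:r}
 \dot r^2\le\de/r\le1,\qquad r^2\le C\de/r,\qquad\int_0^\ell\frac\de r\,dt\le C\de^{2/3}\ell^{1/3}.
\ee
Let $f_r=\chi\wT h_r$ and $\Phi(t)=(P_{r^2}f_r)(\ga(t))$.
By \eqref{e:Tbounds}, $f_r$ is $C$-Lipschitz on $M_1$.
The operator $P_{\de^2}$ changes a $C$-Lipschitz function by at most $C\de$. Hence
\be\label{e:ends}
 |\Phi(0)|\le C\de,\qquad\bigl|\Phi(\ell)-|\phi(x)\phi(y)|\bigr|\le C\de .
\ee

For $t\ne\ell/2$ we have, with all functions evaluated at $\ga(t)$,
$$
 \dot\Phi=\ip{\nabla P_{r^2}f_r}{\dot\ga}+2r\dot r\,\Delta P_{r^2}f_r+2r\dot r\,P_{r^2}(\chi\wT\Delta h_r).
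$$
We use the inequalities $a\le\frac12+\frac12a^2$ and $2r\dot ra\le\frac{r^2}na^2+n\dot r^2$.
By \eqref{e:BL} on $M_1$, the sum of the first two terms is at most
$$
 \tfrac12+n\dot r^2+\tfrac12e^{2kr^2}P_{r^2}|\nabla f_r|^2 .
$$
The complement of the $\rho/2$-neighborhood of $[xy]$ contributes at most $Cr^2$ to the last term, by \eqref{e:LY}.
So Lemma \ref{l:energy} and \eqref{e:r} bound this expression by
$$
 \tfrac12+\tfrac12P_{r^2}\bigl(\chi\,T|\nabla h_r|^2\bigr)+C\de/r .
$$
By \eqref{e:Tbounds} and Lemma \ref{l:standard}, $|\wT\Delta h_r-T\Delta h_r|\le C\de/r^2$.
Hence the third term of $\dot\Phi$ is at most $P_{r^2}\bigl(\chi\,T(\frac{r^2}n(\Delta h_r)^2)\bigr)+C\de/r$.
We add these bounds and apply \eqref{e:BL} to $h$ on $M_2$:
$$
 \dot\Phi\le\tfrac12+\tfrac12P_{r^2}\Bigl(\chi\,T\bigl(|\nabla h_r|^2+\tfrac{2r^2}n(\Delta h_r)^2\bigr)\Bigr)+C\de/r
 \le1+C\de/r .
$$
Together with \eqref{e:r} and \eqref{e:ends}, this proves Proposition \ref{p:local}.

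\subsection{Proof of Theorem \ref{t:stability} and Corollary \ref{c:limit}}
Again we may assume that $\de$ is small. Let us first show that $F$ is large in $M_1$ as well.

Since $d_i(p,q)=\max_x\D_F^i(x)(p,q)$, we have $|d_1-d_2|\le\de$ on $F\times F$.
A maximal $3\de$-separated subset of $(F,d_2)$ has $N\ge c\de^{-n}$ points, because the $4\de$-balls around them cover $F_2$.
In $M_1$ these points are $2\de$-separated. By the Bishop--Gromov inequality,
$\vol(F_1)\ge cN\de^n\vol(M_1)\ge c\vol(M_1)$.

We claim that $\vol(M_1)\ge c$ for small $\de$. Otherwise there is a sequence of examples in which $\de\to0$, $\vol(M_1)\to0$,
and $M_1$ converges to a compact space $X$. By \cite[Theorem 3.1]{CC2}, $X$ has Hausdorff dimension at most $n-1$.
So for every $\ep>0$ there are finitely many radii $\rho_j\in(0,1)$ with $\sum\rho_j^n<\ep$ such that $X$, and therefore
every $M_1$ far enough in the sequence, is covered by open balls of these radii.
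Once $\de<\min\rho_j$, the Bishop--Gromov inequality gives $N\le C\sum(\rho_j/\de)^n\le C\ep\de^{-n}$.
For small $\ep$ this is a contradiction.

Thus, after decreasing $\nu$, Proposition \ref{p:local} applies to the two manifolds in either order.
The pairs $(z,z')$ with $\|\D_F^1(z)-\D_F^2(z')\|\le\de$ form a correspondence between $M_1$ and $M_2$.
Given two such pairs $(x,x')$ and $(y,y')$ with $x\ne y$, choose a map $\phi\co M_1\to M_2$ whose graph lies in the
correspondence and contains both pairs. Proposition \ref{p:local} with $\rho=1$ bounds $|x'y'|-|xy|$ as in \eqref{e:stability}.
For $x=y$ use \eqref{e:coarse} instead. If $|x'y'|<|xy|$, exchange the manifolds.
This proves \eqref{e:stability}, and the bound for $d_{GH}$ follows.

To prove Corollary \ref{c:limit}, fix $\de>d_H(\D_F^1(X_1),\D_F^2(X_2))$ and let $M_{i,j}\to X_i$.
Map $F$ to $M_{i,j}$ by Gromov--Hausdorff approximations. For large $j$ the data of $M_{1,j}$ and $M_{2,j}$ are $\de$-close.
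Since $\mathcal H^n(X_2)>0$, the sequence $M_{2,j}$ does not collapse and its volume measures converge to $\mathcal H^n$ \cite{Co,CC2}.
So the $\de$-neighborhood of $F$ in $M_{2,j}$ eventually has volume at least $\nu/2$.
Apply Theorem \ref{t:stability}, let $j\to\infty$, and take the infimum over $\de$.

\section{Sharpness of the estimates}\label{s:examples}

Below $\ep>0$ is a small parameter.

\subsection{The exponent $\kappa$}
In $\R^n$ take $x=-y=(\frac14,0,\dots,0)$ and $R=1$.
On the set $F=\{p\in B_1(x):|p_1|<\ep\}$ we have $|d_x-d_y|\le2\ep$, and $\vol(F)\ge c\ep$.
For $n=2$ take instead $F=(\frac12,1)\times(-\ep,\ep)$. Its area is $\ep$, and the oscillation of $d_x-d_y$ on it is at most $C\ep^2$.
So \eqref{e:inverse} fails with any exponent smaller than $\kappa$.

\subsection{The exponent $2/3$}
Let $M_1$ be the flat torus $\R^n/\mathbb Z^n$ and $F=\{\frac14<x_1<\frac34\}$.
Fix a smooth function $\beta\co\R\to[0,1]$ supported in $(-1,1)$ with $\beta(0)=1$.
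Let $M_2$ be the same torus with $dx_2^2$ replaced by $w(x_1)^2dx_2^2$, where $w=1-\ep^2\beta(x_1/\ep)$ for $|x_1|\le\frac12$.
The metrics agree on $F$. The sectional curvature and the diameter of $M_2$ are bounded and its volume is bounded below,
uniformly in $\ep$. By Cheeger's lemma its injectivity radius is bounded below too.

Along a unit-speed geodesic of $M_2$, the quantities $a=w^2\dot x_2$ and $\dot x_1^2+a^2/w^2$ are constant.
A minimizing geodesic which starts in $F$ and reaches the strip $\{|x_1|\le\ep\}$ has $|\dot x_1|\ge c$ initially,
and hence $|\dot x_1|\ge c/2$ at all times. It spends time at most $C\ep$ in the strip.
Therefore $d_2\le d_1\le d_2+C\ep^3$ on $M_1\times F$, and
$$
 d_H(\D_F^1(M_1),\D_F^2(M_2))\le C\ep^3 .
$$

On the other hand, $d_{GH}(M_1,M_2)\ge\ep^2/8$. Indeed, the $x_2$-circle through the origin has length $\ell=1-\ep^2$ and is
embedded in $M_2$ with preservation of distances. Take four equally spaced points on it.
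A correspondence of distortion $\eta<\ep^2/4$ would give a quadrilateral in $M_1$ with sides at most $\ell/4+\eta<\frac14$ and
diagonals at least $\ell/2-\eta$. Being shorter than $1$, it lifts to a closed quadrilateral in $\R^n$.
The sum of the squares of its diagonals then exceeds the sum of the squares of its sides, which is impossible.

\subsection{The volume assumption}
Let $M_1$ and $M_2$ be cylinders $S^{n-1}(\ep)\times[0,\ell]$ with $\ell=2$ and $\ell=3$, closed up by identical smooth convex
caps of diameter at most $C\ep$. They have nonnegative curvature.
Let $F$ be the ball of radius $1$ around the tip of one cap; it is the same in both manifolds.
In either manifold, $\D_F^i(x)$ is $C\ep$-close to $\D_F^i(z)$ whenever $x\notin F$ and $z\in\partial F$.
Hence the two sets of data are $C\ep$-close, while the diameters differ by about $1$.
So in Theorem \ref{t:stability} it is not enough to assume that $F$ contains a ball of a given radius.

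\end{document}
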